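\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\vmax}{v_{\max}}

\begin{document}
\title{Optimal Truthful Mechanisms\\for Multi-Unit Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider welfare maximization in combinatorial auctions with $m$ items, $b$ copies of each item, and bidders with arbitrary monotone valuations. We give a universally truthful mechanism with approximation ratio $O(m^{1/(b+1)})$ for every $b$. It uses polynomially many value and demand queries, and it posts item prices to bidders who arrive in random order. This ratio was known for $b=1$, and for general $b$ under the weaker requirement of truthfulness in expectation. The universally truthful mechanism of Krysta and V\"ocking loses a further factor of $\log(bm)$.

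We also prove that any algorithm with polynomial communication has ratio $\Omega(m^{1/(b+1)})$, even if incentives are ignored. The optimal ratio is thus determined up to a constant factor for every supply. Finally, for bidders who want at most $d$ items, we obtain a universally truthful ratio of $O(d^{1/b}(1+d\log\log m/b))$. For fixed $d$, this replaces the previous factor of $\log m$ by $\log\log m$, and gives a constant ratio with only $\log\log m$ copies of each item.
\end{abstract}

\section{Introduction}
Let $M$ be a set of $m$ items, each available in $b$ identical copies. There are $n$ bidders, and bidder $i$ has a private \emph{valuation} $v_i:2^M\to\mathbb{R}_+$. We assume only that $v_i(\emptyset)=0$ and that $v_i(S)\le v_i(S')$ for $S\subseteq S'$. An \emph{allocation} gives each bidder a bundle $S_i\subseteq M$ so that no item lies in more than $b$ bundles. Its \emph{welfare} is $\sum_i v_i(S_i)$, and $\OPT$ denotes the largest possible welfare.

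Valuations are accessed through oracles. A \emph{value query} returns $v_i(S)$. A \emph{demand query} specifies item prices $p_j\in\mathbb{R}_+\cup\{\infty\}$ and returns a bundle maximizing the \emph{utility} $v_i(S)-p(S)$, where $p(S)=\sum_{j\in S}p_j$.

A \emph{mechanism} determines an allocation and payments from the reports of the bidders. A randomized mechanism is \emph{universally truthful} if, for every outcome of its coins and all reports of the others, each bidder maximizes her utility by reporting truthfully. It is \emph{truthful in expectation} if this holds only on average over the coins. The weaker notion relies on bidders being risk neutral and ignorant of the coins. A mechanism has \emph{approximation ratio} $\alpha$ if its expected welfare is always at least $\OPT/\alpha$. We ask for the best ratio of an efficient universally truthful mechanism as a function of $m$ and $b$.

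\medskip\noindent{\bf Previous work.}
Without incentives, randomized rounding gives a ratio of $O(m^{1/(b+1)})$~\cite{RT87,Sri99}. For fixed $b$, the exponent cannot be improved in polynomial time unless $\mathrm{NP}=\mathrm{ZPP}$~\cite{BGN03}. Nisan~\cite{Nis02} proved an unconditional communication lower bound for $b=1$, which forces ratio $\Omega(\sqrt{m/\log m})$ on protocols with polynomial communication.

Bartal, Gonen and Nisan~\cite{BGN03} gave a deterministic truthful mechanism with ratio $O(b\,m^{1/(b-2)})$ for $b\ge3$. Lavi and Swamy~\cite{LS11} attained $O(m^{1/(b+1)})$ with truthfulness in expectation. Dobzinski, Nisan and Schapira~\cite{DNS06} attained $O(\sqrt m)$ with universal truthfulness when $b=1$. For general $b$, Krysta and V\"ocking~\cite{KV12} gave a universally truthful mechanism with ratio $O(m^{1/(b+1)}\log(bm))$, and one with ratio $O(d^{1/b}\log(bm))$ for bidders who want at most $d$ items.

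When $b$ is at least a large multiple of $\log m$, dual-based algorithms for online linear programs~\cite{AD15,GM16} are nearly optimal and can be viewed as posting prices. To our knowledge, between $b=1$ and this regime, no universally truthful mechanism was known to match randomized rounding.

\medskip\noindent{\bf Our contribution.}
We close this gap. All constants in the upper bounds are absolute, and we have not tried to optimize them.

\begin{theorem}\label{th:main}
There is a universally truthful mechanism that runs in polynomial time with value and demand queries, and has approximation ratio $O(m^{1/(b+1)})$ for general valuations and every $b\ge1$.
\end{theorem}

The mechanism also works online, when $n$ is known and the bidders arrive in random order. As in~\cite{DNS06}, it estimates the optimum from a sample and treats a dominant bidder separately. Its prices are exponential in the number of copies sold, as in~\cite{AAP93,BGN03}. They are rescaled after each sale so that the whole supply always has the same total price, and hence prices can fall as well as rise. Normalized weights of this kind are familiar from online packing with large capacities~\cite{DJSW11,AD15,GM16}. We show that with a large update factor they are optimal for every supply. That factor, and the way we bound the growth of the total weight, follow the analyses of greedy packing algorithms in~\cite{BKV05,AG12}. Appendix~\ref{app} extends the result to general packing constraints.

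Our second result concerns \emph{$d$-bounded} valuations, those with $v_i(S)=\max\{v_i(S'):S'\subseteq S,\ |S'|\le d\}$ for all $S$.

\begin{theorem}\label{th:small}
There is a universally truthful mechanism that runs in polynomial time with value and demand queries, and has approximation ratio
\[
O\Big(d^{1/b}\Big(1+\frac{d\log\log m}{b}\Big)\Big)
\]
for $d$-bounded valuations and $m\ge4$. In particular, the ratio is constant when $b\ge d\log\log m$.
\end{theorem}

We accept requests with a fixed probability, as in~\cite{KV12}. The new ingredient is the pricing rule. Each item searches among $O(\log m)$ price scales, at a cost that is only logarithmic in the number of scales. We do not know whether this bound is tight when $b<d\log\log m$.

Our third result shows that Theorem~\ref{th:main} is tight, with no loss of $m^\epsilon$ or of logarithmic factors. It applies to protocols in which the bidders write on a common blackboard and the transcript determines the allocation.

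\begin{theorem}\label{th:lower}
There is a constant $K_0$ with the following property. Let $K\ge K_0$ be an integer, and suppose that $m^{1/(b+1)}\ge K^2$. Every randomized protocol with approximation ratio $m^{1/(b+1)}/(4K)$ communicates at least $m^{K^2/13}$ bits in the worst case. This holds even for at most $m$ bidders with $\{0,1\}$-valued valuations.
\end{theorem}

On such valuations each value or demand query is answered with $O(m)$ bits. Choosing $K$ according to the degree of the polynomial, we see that any algorithm making polynomially many queries has ratio $\Omega(m^{1/(b+1)})$. (If $m^{1/(b+1)}<K^2$, this is trivial.) So for general valuations, universal truthfulness costs only a constant factor.

\medskip\noindent{\bf Other related work.}
Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV14} obtain random-order guarantees that depend on the column sparsity rather than on $m$. They round fractional solutions, and their incentive guarantee is in expectation. Universally truthful mechanisms for complement-free valuations form a separate line of work~\cite{AKS21,RS26}; our valuations may have arbitrary complementarities. Online learning across many price scales is studied in~\cite{BDHN17}. For the state of deterministic mechanisms, which we do not address, see~\cite{EG26}.

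\section{Auctions with General Valuations}\label{sec:general}
This section proves Theorem~\ref{th:main}. For a set $P$ of bidders, let $\LP(P)$ be the value of the configuration program
\[
\max\sum_{i\in P}\sum_{S}x_{iS}v_i(S)\quad\text{s.t.}\quad
\sum_S x_{iS}\le1\ \ (i\in P),\qquad
\sum_{i\in P}\sum_{S\ni j}x_{iS}\le b\ \ (j\in M),\qquad x\ge0 .
\]
Demand queries separate the dual of this program, so its value can be computed in polynomial time~\cite{NS06,BN09}.

\subsection{The mechanism}
Mechanism~\ref{alg:frame} is shared by both of our upper bounds. It sets aside a sample of bidders, who receive nothing and pay nothing. It then either sells one copy of every item to a single bidder, or runs a \emph{pricing stage}. Bidders are \emph{ranked} by $v_i(M)$, with ties broken by index.

\floatname{algorithm}{Mechanism}
\begin{algorithm}[h]
\caption{Sample and Sell}\label{alg:frame}
\begin{algorithmic}[1]
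\State Put each bidder in the sample $P$ independently with probability $1/2$
\State Let $i_1,\dots,i_k$ be the set $Q$ of remaining bidders, in uniformly random order
\State Toss a fair coin
\If{heads}
\State Sell $M$ at price $\max_{i\in P}v_i(M)$ (zero if $P=\emptyset$) to the first bidder of $Q$ ranked above all of $P$, if there is one
\Else
\State Compute $L=\LP(P)$, and run the pricing stage on $i_1,\dots,i_T$, where $T=\lceil k/2\rceil$
\EndIf
\end{algorithmic}
\end{algorithm}

If bidders arrive in random order, we take $P$ to be the first $\mathrm{Bin}(n,1/2)$ arrivals. This gives the same distribution.

The pricing stage for general valuations is Mechanism~\ref{alg:norm}. An item is \emph{available} if fewer than $b$ copies of it have been sold. A bundle is available if all its items are.

\begin{algorithm}[h]
\caption{Normalized Prices}\label{alg:norm}
\begin{algorithmic}[1]
\State $Z\gets L/16$,\quad $\lambda\gets\lceil e\,m^{1/(b+1)}\rceil$,\quad $w_j\gets1$ for all $j\in M$
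\For{$t=1$ to $T$}
\State $\Phi\gets\sum_j w_j$,\quad $p_{jt}\gets Zw_j/(b\Phi)$ for all $j\in M$
\State Bidder $i_t$ buys an available bundle $S_t$ of maximum utility and pays $p_t(S_t)=\sum_{j\in S_t}p_{jt}$
\State $w_j\gets\lambda w_j$ for all $j\in S_t$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}
We first prove the properties of Mechanism~\ref{alg:frame} that do not depend on the pricing rule. We use the following notation.
\begin{itemize}
\item $x$ is a fixed optimal solution of the configuration program for all $n$ bidders. Its value is $V\ge\OPT$, and we assume $V>0$.
\item $V_i=\sum_S x_{iS}v_i(S)$ is the share of bidder $i$, and $\vmax=\max_i v_i(M)$. Note that $V_i\le\vmax$.
\item The sample is \emph{balanced} if $V/4\le\sum_{i\in P}V_i\le3V/4$. In that case
\begin{equation}\label{eq:bal}
V/4\le L\le V\qquad\text{and}\qquad\sum_{i\in Q}V_i\ge V/4 .
\end{equation}
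\end{itemize}

\smallskip\noindent{\bf Correctness.}
We check feasibility and incentives together.

\begin{lemma}\label{lem:truth}
The mechanism outputs a feasible allocation and is universally truthful.
\end{lemma}
\begin{proof}
Only available items are sold, so the allocation is feasible. Fix all random choices. Bidders in $P$, and bidders who are never approached, receive nothing whatever they report. Every other bidder is offered a set of bundles and prices that depends only on the reports of $P$ and of earlier bidders. The offer includes the empty bundle at price zero. A truthful report gives her a best choice from this offer. This includes the sale of $M$, where the index matters only if her value equals the price.
\end{proof}

\smallskip\noindent{\bf Approximation.}
The next claim shows that either a single bidder is valuable enough or the sample estimates $V$ well.

\begin{claim}\label{cl:sample}
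Conditioned on heads, the expected welfare is at least $\vmax/4$. If $\vmax\le V/32$, the sample is balanced with probability at least $7/8$.
\end{claim}
\begin{proof}
With probability at least $1/4$, the top-ranked bidder is in $Q$ and the second-ranked bidder, if any, is in $P$. The top bidder then buys $M$.

The sum $\sum_{i\in P}V_i$ has mean $V/2$ and variance $\frac14\sum_iV_i^2\le\frac14\vmax V\le V^2/128$. By Chebyshev's inequality, it deviates from its mean by more than $V/4$ with probability at most $1/8$.
\end{proof}

Prices depend on earlier purchases. The following claim limits how strongly they can be correlated with the next bidder.

\begin{claim}\label{cl:order}
Fix the sample and a round $t\le T$. Let $(g_i)_{i\in Q}$ be nonnegative random variables determined by the first $t-1$ rounds. Then $\E[g_{i_t}]\le\frac1T\E\big[\sum_{i\in Q}g_i\big]$.
\end{claim}
\begin{proof}
Given the first $t-1$ rounds, $i_t$ is uniform among the bidders of $Q$ who have not arrived. There are $k-t+1\ge\lfloor k/2\rfloor+1\ge T$ of them.
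\end{proof}

We turn to Mechanism~\ref{alg:norm}. Call round $t$ \emph{blocked} if some unavailable bundle would give $i_t$ strictly more utility, at the prices $p_t$, than $S_t$ does. A single blocked round certifies a large revenue.

\begin{claim}\label{cl:block}
Suppose $Z>0$. If some round is blocked, the total payment is at least $Z/\lambda-\vmax$.
\end{claim}
\begin{proof}
For any round $t$ and bundle $S$, multiplying the weights of $S$ by $\lambda$ multiplies $\Phi$ by
\[
1+(\lambda-1)\frac{\sum_{j\in S}w_j}{\Phi}
=1+\frac{(\lambda-1)\,b\,p_t(S)}{Z}
\le\exp\Big(\frac{\lambda\,b\,p_t(S)}{Z}\Big).
\]
Let round $t$ be blocked by a bundle $S$. This bundle gives positive utility, so $p_t(S)\le\vmax$. It also contains a sold-out item, whose weight is $\lambda^b$. Imagine applying the update of round $t$ to $S$ instead of $S_t$. The total weight, which started at $m$, would be at least $\lambda^{b+1}\ge e^{b+1}m$. Hence
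\[
e^{b+1}m\le m\exp\Big(\frac{\lambda b}{Z}\Big(\sum_{s<t}p_s(S_s)+\vmax\Big)\Big).
\]
Taking logarithms proves the claim.
\end{proof}

When no round is blocked, we rely on the utilities of the bidders instead.

\begin{lemma}\label{lem:main}
Suppose that $\vmax\le V/(128\lambda)$, and fix a balanced sample. The expected welfare of Mechanism~\ref{alg:norm} is at least $V/(2048\lambda)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:bal}, we have $V/64\le Z\le V/16$. Define
\[
Y=\sum_{t=1}^T\sum_S x_{i_tS}\big(v_{i_t}(S)-p_t(S)\big).
\]
The bidders $i_t$ are distinct, so $Y\le V$ always. Each $i_t$ is uniform in $Q$, and therefore $\E\sum_tV_{i_t}=(T/k)\sum_{i\in Q}V_i\ge V/8$. In every round, the feasibility of $x$ gives
\[
\sum_{i\in Q}\sum_Sx_{iS}\,p_t(S)\le b\sum_jp_{jt}=Z .
\]
By Claim~\ref{cl:order}, the price term of each round has expectation at most $Z/T$. Thus $\E Y\ge V/8-Z\ge V/16$.

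We now show that the welfare is at least $Y/(128\lambda)$ in every run. The welfare is the sum of all payments and utilities, and these are nonnegative. If some round is blocked, Claim~\ref{cl:block} bounds the payments below by
\[
\frac{V}{64\lambda}-\frac{V}{128\lambda}=\frac{V}{128\lambda}\ge\frac{Y}{128\lambda}.
\]
Otherwise, the utility of $i_t$ is at least $\max\{0,v_{i_t}(S)-p_t(S)\}$ for every $t$ and every bundle $S$. Since $\sum_Sx_{i_tS}\le1$, the utilities sum to at least $\max\{0,Y\}$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Feasibility and truthfulness are given by Lemma~\ref{lem:truth}. The weights are integers no larger than $\lambda^n$, so the running time is polynomial.

If $\vmax>V/(128\lambda)$, the first part of Claim~\ref{cl:sample} gives expected welfare at least $V/(1024\lambda)$. Otherwise, with probability at least $7/16$ the sample is balanced and the coin shows tails, and Lemma~\ref{lem:main} applies. In both cases the expected welfare is $\Omega(V/\lambda)=\Omega(\OPT/m^{1/(b+1)})$.
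\end{proof}

\section{Auctions with Small Bundles}\label{sec:small}
We now assume that all valuations are $d$-bounded. Normalizing prices across all items leads to a ratio that depends on $m$ through $m^{1/(b+1)}$. We therefore price each item on its own.

An item has about $\log m$ relevant price scales. Doubling its price after each request may use one request per scale, so the price must sometimes jump ahead. A jump can overshoot by a large factor. However, an excessive price costs a bidder no more than her value for the bundle. It is therefore enough to control prices truncated at that value.

\subsection{The mechanism}
We keep Mechanism~\ref{alg:frame} and replace its pricing stage. Set
\[
R=\lceil\log_2(2mb)\rceil,\qquad G=\lceil\ln(2R+2)\rceil,\qquad B=\max\{2b,\,32dG\},
\]
\[
\tau=\frac{L}{8mb},\qquad\theta=\frac{R+1}{B},\qquad\rho=\frac BT,\qquad
\gamma=\frac{b}{11B\lceil(8d)^{1/b}\rceil}.
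\]
Each item has a weight at every level $h\in\{0,\dots,R\}$. In each round, the item activates a total weight of $\theta$, or all its weight if it has less, starting from the lowest level. The active fraction $z_{jh}$ of level $h$ adds $2^h\tau z_{jh}$ to the price. A request shrinks the active weights, which pushes the price up. The passage of time enlarges them, which brings it down. Each request is accepted with probability $\gamma$.

\begin{algorithm}[h]
\caption{Multi-Scale Prices}\label{alg:scale}
\begin{algorithmic}[1]
\State $w_{jh}\gets1$ for all $j\in M$ and $0\le h\le R$
\For{$t=1$ to $T$}
\State $z_{jh}\gets\min\big\{1,\ \max\{0,\ \theta-\sum_{g<h}w_{jg}\}/w_{jh}\big\}$ for all $j,h$
\State $p_{jt}\gets\sum_{h=0}^R2^h\tau z_{jh}$ for all $j$
\State Bidder $i_t$ \emph{requests} an available bundle $S_t$ of maximum utility
\State Independently with probability $\gamma$, sell her $S_t$ for $p_t(S_t)$; otherwise give her nothing
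\State $a_{jt}\gets1$ for $j\in S_t$, and $a_{jt}\gets0$ for $j\notin S_t$
\State $w_{jh}\gets w_{jh}\big(1+\rho z_{jh}-a_{jt}z_{jh}/2\big)$ for all $j,h$
\EndFor
\end{algorithmic}
\end{algorithm}

In the degenerate case $T\le B$, we ignore the weights and set every price to zero. We may thus assume $\rho<1$ whenever the weights are used.

\subsection{Analysis}
The proof of Lemma~\ref{lem:truth} applies once the acceptance coins are also fixed: a bidder either receives nothing regardless of her report, or receives her best available bundle. For the approximation, assume throughout that $\vmax\le V/32$ and fix a balanced sample. By $d$-boundedness, we may choose $x$ in advance to be supported on nonempty bundles of at most $d$ items.

The weights are always positive. Two facts follow directly from the definition of $z$:
\begin{equation}\label{eq:z}
\sum_hz_{jh}w_{jh}=\min\Big\{\theta,\sum_hw_{jh}\Big\},
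\qquad\text{and}\qquad
z_{jh}>0\ \Longrightarrow\ z_{jg}=1\text{ for all }g<h .
\end{equation}
If all levels are fully active, the price is
\begin{equation}\label{eq:top}
(2^{R+1}-1)\tau>mb\,\tau=L/8\ge V/32\ge\vmax .
\end{equation}

We first bound the number of requests for an item.

\begin{claim}\label{cl:req}
In every run, each item is requested at most $4B$ times, and every weight is at most $2R+2$.
\end{claim}
\begin{proof}
This is immediate if $T\le B$. Otherwise fix $j$, and let $\Phi_j=\sum_hw_{jh}$. By~\eqref{eq:z}, round $t$ changes $\Phi_j$ by $(\rho-a_{jt}/2)\min\{\theta,\Phi_j\}$.

If $\Phi_j\le\theta$, all levels are fully active, and by~\eqref{eq:top} no bidder requests $j$. So in every round $\Phi_j$ changes by at most $\rho\theta-a_{jt}\theta/2$. At any time at which $j$ has been requested $N$ times,
\[
0<\Phi_j\le(R+1)+T\rho\theta-\frac{N\theta}{2}=(R+1)\Big(2-\frac{N}{2B}\Big).
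\]
Both assertions follow.
\end{proof}

Let $r_j=\sum_ta_{jt}p_{jt}$ be the revenue that item $j$ would earn if all requests for it were accepted. The next claim bounds the average truncated price by this revenue, with an error proportional to the truncation value.

\begin{claim}\label{cl:trunc}
In every run, for every item $j$ and every $v\in[\tau,\vmax]$,
\[
\frac1T\sum_{t=1}^T\min\{p_{jt},v\}\le\frac2B\,(3Gv+r_j).
\]
\end{claim}
\begin{proof}
We may assume $T>B$. Write $z_{ht}$ for the value of $z_{jh}$ in round $t$, and $a_t$ for $a_{jt}$. For $u\in[0,1]$ and $s\in[0,1/2]$,
\[
\ln(1+u-s)\ge\ln(1+u)+\ln(1-s)\ge u/2-2s .
\]
Apply this to each update of $w_{jh}$. The weight starts at $1$ and, by Claim~\ref{cl:req}, ends at no more than $e^G$. Hence $\frac\rho2\sum_tz_{ht}-\sum_ta_tz_{ht}\le G$, that is,
\begin{equation}\label{eq:level}
\frac1T\sum_tz_{ht}\le\frac2B\Big(G+\sum_ta_tz_{ht}\Big).
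\end{equation}

Let $\sigma_h=(2^{h+1}-1)\tau$, and let $H$ be the least level with $\sigma_H\ge v$. It exists by~\eqref{eq:top}. Since $\sigma_0=\tau\le v$ and $\sigma_h=2\sigma_{h-1}+\tau$, we have $\sigma_H\le3v$.

Put $\hat p_t=\sum_{h\le H}2^h\tau z_{ht}$. If $z_{ht}>0$ for some $h>H$, then $\hat p_t=\sigma_H\ge v$ by~\eqref{eq:z}. Otherwise $\hat p_t=p_{jt}$. In either case,
\[
\min\{p_{jt},v\}\le\hat p_t\le p_{jt}.
\]
Multiplying~\eqref{eq:level} by $2^h\tau$ and summing over $h\le H$ gives
\[
\frac1T\sum_t\hat p_t\le\frac2B\Big(G\sigma_H+\sum_ta_t\hat p_t\Big)\le\frac2B(3Gv+r_j).\qedhere
\]
\end{proof}

Few requests are accepted, so a small bundle is likely to stay available.

\begin{claim}\label{cl:avail}
Fix the order of the bidders and a bundle $S$ with $|S|\le d$. With probability at least $7/8$, the bundle $S$ is available in every round.
\end{claim}
\begin{proof}
The acceptance coin of a round is independent of the past and of that round's request. The coins of the successive requests for an item can therefore be drawn from one sequence of independent coins. By Claim~\ref{cl:req}, at most $4B$ of them are used. The item sells out with probability at most
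\[
\binom{4B}{b}\gamma^b\le\Big(\frac{4eB\gamma}{b}\Big)^b\le\frac1{8d}.
\]
A union bound over the items of $S$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:small}
The expected welfare of Mechanism~\ref{alg:scale} is at least $\gamma V/32$.
\end{lemma}
\begin{proof}
Let $y_{iS}=x_{iS}$ if $i\in Q$ and $v_i(S)\ge\tau$, and let $y_{iS}=0$ otherwise. Put $U=\sum_{i,S}y_{iS}v_i(S)$. All bundles in the support of $x$ are nonempty, so $\sum_{i,S}x_{iS}\le mb$. By~\eqref{eq:bal},
\[
U\ge V/4-mb\,\tau\ge V/8 .
\]

Let $u_t=v_{i_t}(S_t)-p_t(S_t)$, and let $I_t(S)$ indicate that $S$ is available in round $t$. We have $u_t\ge0$. For an available bundle $S$, we also have $u_t\ge v_{i_t}(S)-\min\{p_t(S),v_{i_t}(S)\}$. Since $\sum_Sy_{i_tS}\le1$,
\begin{equation}\label{eq:util}
u_t\ge\sum_Sy_{i_tS}\,v_{i_t}(S)\,I_t(S)-\sum_Sy_{i_tS}\sum_{j\in S}\min\{p_{jt},v_{i_t}(S)\}.
\end{equation}
Sum~\eqref{eq:util} over $t$ and take expectations. By Claim~\ref{cl:avail}, the first term contributes at least $\frac78\cdot\frac Tk\,U\ge\frac7{16}U$. By Claims~\ref{cl:order} and~\ref{cl:trunc}, the subtracted term contributes at most
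\begin{align*}
\E\sum_{i,S}y_{iS}\sum_{j\in S}\frac1T\sum_t\min\{p_{jt},v_i(S)\}
&\le\frac{6dG}{B}\,U+\frac{2b}{B}\,\E\sum_jr_j\\
&\le\frac3{16}\,U+\E\sum_jr_j .
\end{align*}
Here we used $|S|\le d$, the supply constraints on $y$, and the choice of $B$. Since $\sum_jr_j=\sum_tp_t(S_t)$,
\[
\E\sum_tv_{i_t}(S_t)=\E\sum_tu_t+\E\sum_jr_j\ge\frac U4\ge\frac V{32}.
\]
Each request is accepted with probability $\gamma$, independently of the request itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
If $b>m$, Theorem~\ref{th:main} already gives a constant ratio. Assume $b\le m$, so that $G=O(\log\log m)$, and use Mechanism~\ref{alg:scale} as the pricing stage. Each update is piecewise linear in the weights, with fixed rational coefficients, so all numbers keep polynomial length.

If $\vmax>V/32$, Claim~\ref{cl:sample} gives a constant ratio. Otherwise, Claim~\ref{cl:sample} and Lemma~\ref{lem:small} give ratio
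\[
O(1/\gamma)=O\big(d^{1/b}B/b\big)=O\big(d^{1/b}(1+dG/b)\big).\qedhere
\]
\end{proof}

\section{A Matching Lower Bound}
We follow Nisan's reduction from multiparty set disjointness~\cite{Nis02}. His set system consists of independent random partitions, which cost a logarithmic factor in the number of items. We avoid this loss by using parallel classes of hyperplanes. The underlying object is a covering perfect hash family, as used to construct covering arrays~\cite{SMC06}.

In the disjointness problem, each of $n$ players holds a set $X_i\subseteq[N]$. They are promised that the sets are either pairwise disjoint, or share exactly one element and are otherwise disjoint. Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS04} proved that every randomized blackboard protocol that distinguishes these cases with error at most $1/7$ communicates $\Omega(N/n^2)$ bits.

\subsection{The construction}
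Let $q\ge3$ be a prime, let $\ell$ be a positive integer, and put $N=\lfloor(q-1)^{\ell/(b+1)}\rfloor$. Assume $N\ge b+1$.

\begin{claim}\label{cl:vec}
There are vectors $u_{rs}\in\F_q^{b+1}$, for $r\in[\ell]$ and $s\in[N]$, such that for any $b+1$ distinct indices $s_0,\dots,s_b$ some $r$ makes $u_{rs_0},\dots,u_{rs_b}$ linearly independent.
\end{claim}
\begin{proof}
Choose all vectors independently and uniformly. Any $b+1$ of them are dependent with probability at most $\sum_{h=1}^{b+1}q^{-h}<1/(q-1)$. The expected number of index sets that fail for every $r$ is thus less than $N^{b+1}(q-1)^{-\ell}\le1$.
\end{proof}

The items are the $\ell q^{b+1}$ pairs $(r,g)\in[\ell]\times\F_q^{b+1}$. There are $n=bq$ bidders. Bidder $i$ has a label $c_i\in\F_q$, and each label belongs to exactly $b$ bidders. For $s\in[N]$, let
\[
A_{is}=\{(r,g):\langle u_{rs},g\rangle=c_i\}.
\]
This set is nonempty, because $u_{rs}\ne0$ for some $r$ by Claim~\ref{cl:vec}. Given $X_i\subseteq[N]$, define $v_i(S)=1$ if $S\supseteq A_{is}$ for some $s\in X_i$, and $v_i(S)=0$ otherwise.

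\subsection{Analysis}
\begin{lemma}\label{lem:gap}
If the sets $X_i$ have a common element, then $\OPT=n$. If they are pairwise disjoint, then $\OPT\le b$.
\end{lemma}
\begin{proof}
For a fixed $s$, each item lies in exactly $b$ of the sets $A_{1s},\dots,A_{ns}$. A common element therefore lets us satisfy every bidder.

Suppose that the sets $X_i$ are pairwise disjoint and that bidders $i_0,\dots,i_b$ are all satisfied. Their bundles contain sets $A_{i_0s_0},\dots,A_{i_bs_b}$ with distinct indices $s_h$. Take $r$ from Claim~\ref{cl:vec}. The equations $\langle u_{rs_h},g\rangle=c_{i_h}$, for $0\le h\le b$, have a solution $g$. The item $(r,g)$ is then allocated $b+1$ times, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\mu=m^{1/(b+1)}\ge K^2$, and assume $K\ge64$. By Bertrand's postulate, there is a prime $q\in[\mu/(2K),\mu/K]$. Set $\ell=K^{b+1}$. The construction uses $\ell q^{b+1}\le m$ items, and we add worthless items to reach $m$. It has $n=bq\le\mu^{b+1}=m$ bidders.

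We have $q-1\ge\mu/(4K)\ge\mu^{1/3}$ and $K^{b+1}/(b+1)^2\ge K^2/4$. Hence
\[
N\ge\big\lfloor m^{K^{b+1}/(3(b+1)^2)}\big\rfloor\ge\big\lfloor m^{K^2/12}\big\rfloor\ge b+1 .
\]

Consider a protocol that uses at most $C$ bits and has ratio $\mu/(4K)\le q/2$. If the sets $X_i$ have a common element, its expected welfare is at least $2b$. The welfare never exceeds $n=bq$, so it exceeds $b$ with probability at least $1/q$. If the sets are pairwise disjoint, it never exceeds $b$.

Run the protocol $2q$ times, and after each run let every bidder announce her value with one bit. Declare a common element if some run has welfare above $b$. This solves disjointness with error at most $e^{-2}<1/7$. Therefore $2q(C+n)=\Omega(N/n^2)$, and so
\[
C\ge\Omega\big(m^{K^2/12-3}\big)-m\ge m^{K^2/13}
\]
once $K_0$ is large enough, since $m\ge K^4$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AD15} S.~Agrawal and N.~R. Devanur. Fast algorithms for online stochastic convex programming. SODA 2015.
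\bibitem{AKS21} S.~Assadi, T.~Kesselheim and S.~Singla. Improved truthful mechanisms for subadditive combinatorial auctions: breaking the logarithmic barrier. SODA 2021.
\bibitem{AAP93} B.~Awerbuch, Y.~Azar and S.~Plotkin. Throughput-competitive on-line routing. FOCS 1993.
\bibitem{AG12} Y.~Azar and I.~Gamzu. Efficient submodular function maximization under linear packing constraints. ICALP 2012.
\bibitem{BJKS04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.} 68(4), 2004.
\bibitem{BGN03} Y.~Bartal, R.~Gonen and N.~Nisan. Incentive compatible multi unit combinatorial auctions. TARK 2003.
\bibitem{BN09} L.~Blumrosen and N.~Nisan. On the computational power of demand queries. \emph{SIAM J. Comput.} 39(4), 2009.
\bibitem{BKV05} P.~Briest, P.~Krysta and B.~V\"ocking. Approximation techniques for utilitarian mechanism design. STOC 2005.
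\bibitem{BDHN17} S.~Bubeck, N.~R. Devanur, Z.~Huang and R.~Niazadeh. Online auctions and multi-scale online learning. EC 2017.
\bibitem{DJSW11} N.~R. Devanur, K.~Jain, B.~Sivan and C.~A. Wilkens. Near optimal online algorithms and fast approximation algorithms for resource allocation problems. EC 2011.
\bibitem{DNS06} S.~Dobzinski, N.~Nisan and M.~Schapira. Truthful randomized mechanisms for combinatorial auctions. STOC 2006.
\bibitem{EG26} L.~Eliaz and R.~Gonen. One agent short of truthful: near-optimal multi-minded combinatorial auctions beyond VCG. arXiv:2612.35962, 2026.
\bibitem{GM16} A.~Gupta and M.~Molinaro. How the experts algorithm can help solve LPs online. \emph{Math. Oper. Res.} 41(4), 2016.
\bibitem{KRTV14} T.~Kesselheim, K.~Radke, A.~T\"onnis and B.~V\"ocking. Primal beats dual on online packing LPs in the random-order model. STOC 2014.
\bibitem{KV12} P.~Krysta and B.~V\"ocking. Online mechanism design (randomized rounding on the fly). ICALP 2012.
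\bibitem{LS11} R.~Lavi and C.~Swamy. Truthful and near-optimal mechanism design via linear programming. \emph{J. ACM} 58(6), 2011.
\bibitem{Nis02} N.~Nisan. The communication complexity of approximate set packing and covering. ICALP 2002.
\bibitem{NS06} N.~Nisan and I.~Segal. The communication requirements of efficient allocations and supporting prices. \emph{J. Econ. Theory} 129(1), 2006.
\bibitem{RT87} P.~Raghavan and C.~D. Thompson. Randomized rounding: a technique for provably good algorithms and algorithmic proofs. \emph{Combinatorica} 7(4), 1987.
\bibitem{RS26} A.~Rubinstein and S.~Singla. Improved combinatorial auctions with and without samples. arXiv:2610.17517, 2026.
\bibitem{SMC06} G.~B. Sherwood, S.~S. Martirosyan and C.~J. Colbourn. Covering arrays of higher strength from permutation vectors. \emph{J. Combin. Des.} 14(3), 2006.
\bibitem{Sri99} A.~Srinivasan. Improved approximation guarantees for packing and covering integer programs. \emph{SIAM J. Comput.} 29(2), 1999.
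\end{thebibliography}

\appendix
\section{Auctions with General Packing Constraints}\label{app}
Suppose that there are $m$ resources, with capacities $b_j\ge W\ge1$. Each bidder has an explicit list of options and can be granted at most one. Option $o$ uses a publicly known amount $a_j(o)\in[0,1]$ of resource $j$, and has private value $v_i(o)\ge0$. Being granted nothing is always an option, and has value zero.

\begin{theorem}
There is a universally truthful polynomial-time mechanism for this problem with approximation ratio $O(m^{1/W})$.
\end{theorem}
\begin{proof}
In the configuration program, replace bundles by options, and replace the supply constraints by $\sum_{i,o}x_{io}a_j(o)\le b_j$. In Mechanism~\ref{alg:frame}, replace the bundle $M$ by the right to choose any one option, which bidder $i$ values at $\max_ov_i(o)$. Every option is feasible on its own, so Claims~\ref{cl:sample} and~\ref{cl:order} are unchanged.

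In Mechanism~\ref{alg:norm}, set $\lambda=\lceil e\,m^{1/W}\rceil$ and $p_{jt}=Zw_j/(b_j\Phi)$. Offer each option that still fits at the price $p_t(o)=\sum_jp_{jt}a_j(o)$. After option $o$ is sold, update
\[
w_j\gets w_j\big(1+(\lambda-1)Wa_j(o)/b_j\big).
\]
Lemma~\ref{lem:truth} holds as before, and again $\sum_jb_jp_{jt}=Z$.

It remains to check Claim~\ref{cl:block}. Each update multiplies $\Phi$ by exactly $1+(\lambda-1)Wp_t(o)/Z$. For $y\in[0,1]$ we have $1+(\lambda-1)y\ge\lambda^y$, so a resource whose load would exceed $b_j$ would have weight at least $\lambda^W\ge e^Wm$. In a blocked round, the same imagined update as before gives
\[
e^Wm\le m\exp\Big(\frac{\lambda W}{Z}\big(\text{total payment}+\vmax\big)\Big).
\]
The total payment is again at least $Z/\lambda-\vmax$. The proofs of Lemma~\ref{lem:main} and Theorem~\ref{th:main} now give ratio $O(\lambda)$.
\end{proof}

\end{document}
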